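# The SRB measure of a strictly convex projective manifold in closed form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foulon and Kim described the SRB measure of the Hilbert geodesic flow on a closed strictly convex projective $n$-manifold $\Omega/\Gamma$ in terms of the Lebesgue measures on $\partial\Omega$ and on the dual boundary. We give a short proof of their theorem. The density of the SRB current is $\langle q^*,p\rangle/\langle p^*,q\rangle^{n}$, where $p^*$ is the tangent hyperplane at $p$, and its invariance follows from one determinant. The same formula reduces the characterization of ellipsoids to linear algebra.

## 1. The theorem

Let $M=\Omega/\Gamma$ be a closed strictly convex real projective manifold of dimension $n\ge2$. Let $\varphi_t$ be the Hilbert geodesic flow on the bundle $HM$ of tangent directions, and let $\sigma$ be the map that reverses directions. An *SRB measure* is an invariant probability measure whose conditional measures on weak unstable leaves are absolutely continuous.

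Let $C\subset\mathbb R^{n+1}$ be a convex cone over $\Omega$. Its dual cone $C^*$, for the Euclidean inner product, lies over the dual domain $\Omega^*$. We represent elements of $\Gamma$ by matrices of determinant $\pm1$ preserving $C$. We represent points of $\partial\Omega$ and $\partial\Omega^*$ by **unit vectors** in $\partial C$ and $\partial C^*$.

The normal map $\mathbf n:\partial\Omega\to\partial\Omega^*$ sends $p$ to the inward unit normal $p^*$ of $\partial C$ at $p$. Let $\mu_{\partial\Omega}$ and $\mu_{\partial\Omega^*}$ be the area measures of these two hypersurfaces of the unit sphere. Put
$$
\mu=\mu_{\partial\Omega},\qquad \bar\mu=\mathbf n^{-1}_*\mu_{\partial\Omega^*},\qquad
\boxed{\,G(p,q)=\frac{\langle q^*,p\rangle}{\langle p^*,q\rangle^{n}}\,}
$$
Here $G$ is defined on the space $\partial^{(2)}\Omega$ of pairs of distinct boundary points. For $z\in H\Omega$, the letters $p$ and $q$ denote the backward and forward endpoints of its geodesic. On noncompact spaces, "Hölder" means locally Hölder.

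Following [BCZZ], a *continuous Gromov–Patterson–Sullivan (GPS) system* is a triple $(c,\bar c,g)$ of continuous cocycles $c,\bar c:\Gamma\times\partial\Omega\to\mathbb R$ and a continuous function $g$ on $\partial^{(2)}\Omega$ with
$$
\bar c(\gamma,p)+c(\gamma,q)=g(\gamma\cdot p,\gamma\cdot q)-g(p,q).
$$
Both cocycles must be *proper*. For $c$, this means that $c(\gamma_k,\gamma_k^+)\to+\infty$ whenever the $\gamma_k$ are distinct and their pairs $(\gamma_k^-,\gamma_k^+)$ of repelling and attracting points stay in a compact subset of $\partial^{(2)}\Omega$.

**Theorem.** *The flow has a unique SRB measure $m$, and the forward orbit of Lebesgue-almost every point equidistributes to $m$. Moreover:*

1. *The measure is a local product $dm=dt\otimes d\nu^u\otimes d\nu^s$, where $\nu^u$ and $\nu^s$ are families of measures on the strong unstable and strong stable leaves. On weak unstable leaves, $dt\otimes d\nu^u$ and the conditional measures of $m$ have positive Hölder densities with respect to Lebesgue measure.*
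2. *The measure $\nu^s$ is in the class of $\sigma_*\mathbf n_*^{-1}\mu_{\partial\Omega^*}$, that is, of $\bar\mu$ read in the backward endpoint $p=q\circ\sigma$. It is in the Lebesgue class if $\Omega$ is an ellipsoid, and is singular otherwise.*
3. *The geodesic current of $m$ is a constant multiple of $G(p,q)\,d\bar\mu(p)\,d\mu(q)$. The function $G$ is positive and Hölder.*
4. *If $c$ and $\bar c$ are the Radon–Nikodym cocycles of $\mu$ and $\bar\mu$, then $(c,\bar c,\log G)$ is a continuous GPS system.*

Other choices of Lebesgue measure, with positive Hölder densities, only divide $G$ by those densities and change the cocycles by coboundaries.

### Previous work

With an unspecified function $G$, this is the main theorem of Foulon and Kim [FK, Theorem 2.1]. Theirs is the only proof I know.

They adapt Ledrappier's correspondence between boundary measures, cocycles and potentials to Hilbert geometry. They then match two potentials by Livšic's theorem, using periods computed by Benoist [B]. The function $G$ is assembled from the Livšic coboundary and from limits of integrals along asymptotic rays. Their characterization of ellipsoids, which goes back to [B], uses two deep theorems of Benoist: $\Gamma$ is Zariski dense unless $\Omega$ is an ellipsoid, and the limit cone of a Zariski dense group has nonempty interior. For the singularity statement, see also [C] and [FK2].

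### What is new

The contribution is the proof, which makes two simplifications.

* **The density is written down and checked directly.** This removes the potentials, the cohomology of cocycles, Livšic's theorem and the limit constructions. The existence and uniqueness of the SRB measure are proved along the way.
* **The ellipsoid is found by linear algebra.** If $\mu$ and $\bar\mu$ are not mutually singular, the formula for $G$ forces the normal map to be projectively linear. This removes Zariski density and the limit cone.

Several ideas are borrowed. Building a current from boundary measures and a Gromov product is due to Sullivan [Su]. Pairings such as $\langle p^*,q\rangle$ serve as Gromov products in Sambarino's work [Sa]. Pozzetti, Sambarino and Wienhard [PSW, §6] compute the Radon–Nikodym cocycle of Lebesgue measure on general Lipschitz limit sets. Step 3 below is Hopf's argument [H]. All that we need of these ideas is proved here.

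## 2. Background

Besides Birkhoff's ergodic theorem and basic measure theory, we use only the following standard facts. They are due to Benoist [B] (see also [C, §2]) and are also the starting point of [FK].

**(B1)** The boundary $\partial\Omega$ is $C^{1+\kappa}$ for some $\kappa>0$, and $\Gamma$ acts on it as a convergence group. Each $\gamma\ne1$ has a repelling point $\gamma^-$ and an attracting point $\gamma^+$. It translates the geodesic from $\gamma^-$ to $\gamma^+$ by a length $\ell(\gamma)>0$.

**(B2)** The flow on $HM$ is a $C^{1+\kappa}$ Anosov flow, so its bundles $E^s$ and $E^u$ are Hölder. In $H\Omega$, the weak stable leaves are the sets $\{q=\text{const}\}$ and the weak unstable leaves are the sets $\{p=\text{const}\}$. Each strong leaf meets every orbit of its weak leaf exactly once.

Convex duality exchanges strict convexity and $C^1$ regularity. Hence $\partial\Omega^*$ is $C^1$, the map $\mathbf n$ is a homeomorphism, and the inward unit normal of $\partial C^*$ at $p^*$ is $p$. Also $\langle p^*,q\rangle\ge0$, with equality exactly when $p=q$. Since $\mathbf n$ is Hölder by (B1), **$G$ is positive and Hölder.**

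We write $\gamma p$ for the matrix product and $\gamma\cdot p$ for the action on $\partial\Omega$. The inverse transpose $\gamma^{-T}$ preserves $C^*$. Set
$$
a_\gamma(p)=|\gamma p|,\qquad b_\gamma(p)=|\gamma^{-T}p^*|.
$$
Then $\gamma\cdot p=\gamma p/a_\gamma(p)$ and $(\gamma\cdot p)^*=\gamma^{-T}p^*/b_\gamma(p)$. Both $\log a$ and $\log b$ are Hölder cocycles.

Let $(p,q,t)\in\partial^{(2)}\Omega\times\mathbb R$ denote the point $[e^{-t}p+e^tq]\in\Omega$ with the direction towards $q$. These are $C^{1+\kappa}$ coordinates on $H\Omega$, because chords meet $\partial\Omega$ transversally. By the cross-ratio definition of the metric, $t$ is Hilbert arc length. Thus
$$
\begin{gathered}
\varphi_s(p,q,t)=(p,q,t+s),\qquad \sigma(p,q,t)=(q,p,-t),\\
\gamma(p,q,t)=\Big(\gamma\cdot p,\ \gamma\cdot q,\ t+\tfrac12\log\frac{a_\gamma(q)}{a_\gamma(p)}\Big).
\end{gathered}\tag{1}
$$

## 3. Proof of the theorem

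### Step 1. One determinant

Define the Hölder cocycles
$$
c(\gamma,q)=\log\frac{a_\gamma(q)^n}{b_\gamma(q)},\qquad
\bar c(\gamma,p)=\log\frac{b_\gamma(p)^n}{a_\gamma(p)}.
$$

**Lemma.** *For every $\gamma\in\Gamma$,*
$$
d\mu(\gamma\cdot q)=e^{-c(\gamma,q)}\,d\mu(q),\qquad
d\bar\mu(\gamma\cdot p)=e^{-\bar c(\gamma,p)}\,d\bar\mu(p),\tag{2}
$$
$$
G(\gamma\cdot p,\gamma\cdot q)=e^{\bar c(\gamma,p)+c(\gamma,q)}\,G(p,q).\tag{3}
$$

*Proof.* Fix $q$ and write $a=a_\gamma(q)$, $b=b_\gamma(q)$. Let $D$ be the differential at $q$ of the action of $\gamma$ on $\partial\Omega$. Differentiating $x\mapsto\gamma x/|\gamma x|$ shows that $aDv$ is the orthogonal projection of $\gamma v$ to $(\gamma\cdot q)^\perp$.

Consider the orthogonal splitting
$$
\mathbb R^{n+1}=\mathbb Rq\oplus T_q\partial\Omega\oplus\mathbb Rq^*
$$
and the corresponding splitting at $\gamma\cdot q$. The matrix $\gamma$ maps the flag $\mathbb Rq\subset(q^*)^\perp$ to the corresponding flag at $\gamma\cdot q$. It is therefore block triangular in these splittings, with diagonal blocks
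$$
a,\qquad aD,\qquad \langle\gamma q^*,(\gamma\cdot q)^*\rangle=1/b.
$$
Since $D$ has size $n-1$, we get $1=|\det\gamma|=a^n|\det D|/b$. This is the first formula in (2). The same computation for $\gamma^{-T}$ acting on $\partial\Omega^*$ exchanges $a$ and $b$, and gives the second.

For (3), apply the identity
$$
\langle(\gamma\cdot p)^*,\gamma\cdot q\rangle=\frac{\langle p^*,q\rangle}{b_\gamma(p)\,a_\gamma(q)}
$$
to the denominator of $G$, and the same identity with $p$ and $q$ exchanged to the numerator. ∎

By (2) and (3), the current $G\,d\bar\mu\,d\mu$ is $\Gamma$-invariant. By (1), the Radon measure
$$
d\tilde m=Z^{-1}\,G(p,q)\,d\bar\mu(p)\,d\mu(q)\,dt\tag{4}
$$
on $H\Omega$ is invariant under both $\Gamma$ and the flow. Since $HM$ is compact, we can choose the constant $Z$ so that $\tilde m$ descends to an invariant probability measure $m$. This measure satisfies **assertion 3** by construction.

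### Step 2. The product structure

By (4), the conditional measure of $m$ on a weak unstable plaque $\{p=\text{const}\}$ is proportional to $G(p,q)\,d\mu(q)\,dt$. As $(q,t)$ are $C^{1+\kappa}$ coordinates on the plaque, this has a positive Hölder density with respect to Lebesgue measure. So $m$ is an SRB measure.

To define the leaf measures, lift a smooth Riemannian metric from $HM$ to $H\Omega$. By (B2), $q$ is a $C^1$ coordinate on each strong unstable leaf, and $p$ is one on each strong stable leaf. The function
$$
w(z)=\big|\det\big(dq|_{E^u(z)}\big)\big|^{-1}
$$
is positive and Hölder. The group $\Gamma$ acts by isometries and $q\circ\varphi_t=q$, so the chain rule gives
$$
w(\gamma z)=e^{c(\gamma,q)}\,w(z),\qquad
w(\varphi_tz)=\big|\det D\varphi_t|_{E^u(z)}\big|\;w(z).\tag{5}
$$
On strong unstable and strong stable leaves respectively, put
$$
d\nu^u=w\,d\mu(q),\qquad d\nu^s=\frac{G}{Zw}\,d\bar\mu(p).
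$$
Thus $\nu^u$ is the Riemannian volume of the leaves. By (2), (3) and (5), both families are $\Gamma$-invariant, so they descend to $HM$. Formula (4) now reads
$$
dm=dt\otimes d\nu^u\otimes d\nu^s,
$$
where, as usual, the factors at each point are those of the leaves through that point. This proves **assertion 1** and the **first sentence of assertion 2**.

### Step 3. Equidistribution and uniqueness

For $f\in C(HM)$, consider the time averages
$$
f^\pm(z)=\lim_{T\to\infty}\frac1T\int_0^Tf(\varphi_{\pm s}z)\,ds,
$$
lifted to $H\Omega$. Orbits with the same $q$ are forward asymptotic after a time shift, and $f$ is uniformly continuous. So the existence and value of $f^+$ depend only on $q$. Likewise, those of $f^-$ depend only on $p$.

By Birkhoff's theorem, $f^+$ and $f^-$ exist and agree $m$-almost everywhere. The diagonal of $\partial\Omega\times\partial\Omega$ is $\bar\mu\otimes\mu$-null, so (4) gives
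$$
f^-(p)=f^+(q)\quad\text{for }\bar\mu\otimes\mu\text{-almost every }(p,q).
$$
By Fubini's theorem, both sides are almost everywhere equal to one constant. This constant is $\int f^+dm=\int f\,dm$. Letting $f$ run through a countable dense subset of $C(HM)$, we obtain:

> $(\ast)$ There are Borel sets $E,\bar E\subset\partial\Omega$, of full measure for $\mu$ and $\bar\mu$ respectively, such that every orbit with $q\in E$ equidistributes to $m$ in forward time, and every orbit with $p\in\bar E$ equidistributes to $m$ in backward time.

Hence the points whose forward orbits equidistribute to $m$ have full Lebesgue measure in $HM$ and in every weak unstable leaf. They therefore have full measure for any SRB measure $m'$. It follows that $\int f\,dm'=\int f^+dm'=\int f\,dm$ for all $f\in C(HM)$. So **$m$ is the unique SRB measure.**

### Step 4. The GPS system

Equation (3) is the GPS identity, so only properness remains. Let $\gamma\neq1$ and $z=(\gamma^-,\gamma^+,0)$. Then $\gamma^jz=\varphi_{j\ell(\gamma)}z$ for $j\ge1$. By (5) and the Anosov property,
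$$
e^{j\,c(\gamma,\gamma^+)}=\big|\det D\varphi_{j\ell(\gamma)}|_{E^u(z)}\big|\ge K_0\,e^{Kj\ell(\gamma)},
$$
with $K_0,K>0$ independent of $\gamma$ and $j$. Letting $j\to\infty$ gives $c(\gamma,\gamma^+)\ge K\ell(\gamma)$. Equation (3) at the fixed pair $(\gamma^+,\gamma^-)$ then gives
$$
\bar c(\gamma,\gamma^+)=-c(\gamma,\gamma^-)=c(\gamma^{-1},\gamma^-)\ge K\ell(\gamma).
$$

Suppose the $\gamma_k$ are distinct and $(\gamma_k^-,\gamma_k^+)$ stays in a compact subset of $\partial^{(2)}\Omega$. Then the points $x_k=[\gamma_k^-+\gamma_k^+]$ stay in a compact subset of $\Omega$. By proper discontinuity, $\ell(\gamma_k)=d_\Omega(x_k,\gamma_kx_k)\to\infty$. So both cocycles are proper, which proves **assertion 4**.

### Step 5. The ellipsoid

Since $p$ is a $C^1$ coordinate on strong stable leaves, it remains to compare $\bar\mu$ with $\mu$.

If $\Omega$ is an ellipsoid, then $p^*=Sp/|Sp|$ for an invertible symmetric matrix $S$. So $\mathbf n$ is a diffeomorphism, and $\bar\mu$ is equivalent to $\mu$.

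Conversely, suppose that $\mu$ and $\bar\mu$ are not mutually singular. We show that $\Omega$ is an ellipsoid.

*The measure $m$ is invariant under $\sigma$.* The sets $E$ and $\bar E$ in $(\ast)$ must intersect. Take $z$ with forward endpoint in $E\cap\bar E$. The forward orbit of $z$ and the backward orbit of $\sigma z$ both equidistribute to $m$. Since $\sigma$ maps the first to the second, $\sigma_*m=m$. By (1) and (4),
$$
G(p,q)\,d\bar\mu(p)\,d\mu(q)=G(q,p)\,d\mu(p)\,d\bar\mu(q).\tag{6}
$$

*The normal map is projectively linear.* Evaluating (6) on sets of the form $\{p\in N\}$ shows that $\mu$ and $\bar\mu$ have the same null sets. Write $d\mu=u^{n+1}d\bar\mu$, with $u$ Borel and $0<u<\infty$. Then (6) says that $G(p,q)\,u(q)^{n+1}=G(q,p)\,u(p)^{n+1}$ almost everywhere. Insert the formula for $G$, clear denominators and take $(n+1)$-th roots:
$$
\langle u(q)\,q^*,\,p\rangle=\langle u(p)\,p^*,\,q\rangle\quad\text{for }\mu\otimes\mu\text{-almost every }(p,q).\tag{7}
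$$
By Fubini's theorem, almost every $p$ satisfies (7) for almost every $q$. Such points $p$ are dense in $\partial\Omega$, so they include a basis $p_0,\dots,p_n$ of $\mathbb R^{n+1}$. Define a linear map $A$ by
$$
\langle Ax,p_i\rangle=\langle u(p_i)\,p_i^*,\,x\rangle,\qquad i=0,\dots,n.
$$
Then (7) gives $Aq=u(q)\,q^*$ for almost every $q$.

*The boundary is a quadric.* Let $Q(x)=\langle Ax,x\rangle$. Since $\langle q^*,q\rangle=0$, the form $Q$ vanishes almost everywhere on $\partial\Omega$, hence everywhere on $\partial\Omega$ by continuity. It is positive somewhere in $C$, because for almost every pair $q\ne r$ of boundary points,
$$
Q(q+r)=u(q)\langle q^*,r\rangle+u(r)\langle r^*,q\rangle>0.
$$

Pass to an affine chart in which $\Omega$ is bounded. There $Q$ is a polynomial of degree at most two, and its maximum over $\overline\Omega$ is positive and attained at an interior point $x_0$. Thus $Q(x_0+v)=Q(x_0)-B(v)$ for a quadratic form $B$. Every ray from $x_0$ meets $\partial\Omega$, and at the meeting point $B(v)=Q(x_0)>0$. So $B$ is positive definite, and
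$$
\Omega=\{x_0+v:\ B(v)<Q(x_0)\}
$$
is an ellipsoid. This completes **assertion 2** and the proof of the theorem. ∎

**Example.** For the round cone $C=\{(s,y):s>|y|\}$ one has $\langle p^*,q\rangle=\frac12|p-q|^2$. Then $G(p,q)=2^{n-1}|p-q|^{-2(n-1)}$, which is the classical density of the Liouville current of hyperbolic space.

## References

[B] Y. Benoist, *Convexes divisibles I*, in: Algebraic Groups and Arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 339–374.

[BCZZ] P.-L. Blayac, R. Canary, F. Zhu, A. Zimmer, *Patterson–Sullivan theory for coarse cocycles*, arXiv:2404.09713.

[C] M. Crampon, *Lyapunov exponents in Hilbert geometry*, arXiv:1105.6275.

[FK] P. Foulon, I. Kim, *Thermodynamic formalism on SRB measures of compact convex projective manifolds, geometry and counting*, arXiv:2609.39454.

[FK2] P. Foulon, I. Kim, *Continuity of the Sinai–Ruelle–Bowen measure entropy*, arXiv:1708.08564.

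[H] E. Hopf, *Statistik der geodätischen Linien in Mannigfaltigkeiten negativer Krümmung*, Ber. Verh. Sächs. Akad. Wiss. Leipzig 91 (1939), 261–304.

[PSW] B. Pozzetti, A. Sambarino, A. Wienhard, *Anosov representations with Lipschitz limit set*, arXiv:1910.06627.

[Sa] A. Sambarino, *Quantitative properties of convex representations*, Comment. Math. Helv. 89 (2014), 443–488.

[Su] D. Sullivan, *The density at infinity of a discrete group of hyperbolic motions*, Publ. Math. IHÉS 50 (1979), 171–202.
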